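# Asymptotic invariants of base loci without vanishing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short elementary proofs of the three main theorems of Ein, Lazarsfeld, Mustaţă, Nakamaye and Popa on asymptotic orders of vanishing. The deepest says that the asymptotic order of a big class along a valuation is positive exactly when the center of the valuation lies in the restricted base locus. We deduce it from the fact that differentiating a rational function raises the order of each pole by at most a constant. We use no resolution of singularities, multiplier ideals or higher cohomology.

## 1. Introduction

### The theorems

Let $X$ be a normal complex projective variety with function field $K$. Divisors are Cartier, and $\mathbf Q$-divisors are rational combinations of them. Let $v\colon K^*\to\mathbf Z$ be a discrete valuation, not necessarily divisorial, with center $Z\subset X$. For a big $\mathbf Q$-divisor $D$, put
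$$v(\|D\|)=\lim_{m\to\infty}\frac1m\min_{E\in|mD|}v(E),$$
where $m$ is sufficiently divisible. Write $\mathbf B(M)$ for the stable base locus of a $\mathbf Q$-divisor $M$. The *restricted base locus* of a class $\xi\in N^1(X)_{\mathbf R}$ is
$$\mathbf B_-(\xi)=\bigcup_M\mathbf B(M),$$
where $M$ runs over the $\mathbf Q$-divisors such that $[M]-\xi$ is ample.

We prove the three theorems stated in the introduction of [5], keeping their labels.

**Theorem A.** *The number $v(\|D\|)$ depends only on the numerical class of the big $\mathbf Q$-divisor $D$. It extends uniquely to a continuous function on the big cone $\mathrm{Big}(X)_{\mathbf R}$.*

**Theorem B.** *Suppose that $X$ is smooth, or just that $Z$ meets the smooth locus of $X$. For every $\xi\in\mathrm{Big}(X)_{\mathbf R}$,*
$$v(\|\xi\|)>0\iff Z\subseteq\mathbf B_-(\xi).$$

**Theorem D.** *Suppose that there are divisors $D_1,\dots,D_r$, whose classes form a basis of $N^1(X)_{\mathbf R}$, such that*
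$$\bigoplus_{u\in\mathbf Z^r}H^0(X,u_1D_1+\dots+u_rD_r)$$
*is a finitely generated $\mathbf C$-algebra. Then the pseudoeffective cone $\overline{\mathrm{Big}(X)_{\mathbf R}}$ is rational polyhedral, and each function $v(\|\cdot\|)$ extends continuously to it. This cone is the support of a fan, independent of $v$, on whose cones all these functions are linear.*

### Previous proofs

**Theorem B** carries the geometric difficulty. The proof in [5] uses asymptotic multiplier ideals, subadditivity and uniform global generation. Nakayama [13, Ch. V, §1] has a proof based on vanishing theorems. The shortest version of the multiplier ideal argument that I know combines two results:

- a divisor of multiplicity less than one at a point has trivial multiplier ideal there [9, Prop. 9.5.13];
- suitable twists of multiplier ideals are globally generated [9, Prop. 9.4.26].

It therefore rests on log resolutions, Nadel vanishing and Castelnuovo–Mumford regularity. The extensions to klt varieties [3], to positive characteristic [11, 14, 10] and, in 2026, to mixed characteristic [8] follow the same pattern, with multiplier ideals or test ideals.

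A second relevant method is to differentiate sections. Ein, Lazarsfeld and Nakamaye [4] do this through a global generation lemma for twisted sheaves of differential operators of high order. This line of work leads to linear lower bounds for asymptotic multiplicities along base loci; see [12] and [6, §5]. The idea of lowering a multiplicity by differentiation, at a proportional cost in positivity, is taken from these papers.

**Theorem A** is due to Nakayama [13, Ch. III, §1] for prime divisors on smooth varieties; see also Boucksom [1]. In [5], numerical invariance is proved by resolution and multiplier ideals, and continuity by a separate convexity argument. Nakayama's elementary method, perturbation by a decomposition into ample plus effective, also works for general valuations. See [2, §1.3] for the approach through convexity.

**Theorem D** was deduced in [5] from a proposition on integral closures whose proof had a gap. The erratum [7] repairs it by expressing $v(\|\cdot\|)$ as the value of a linear program. It then uses either linear programming duality or a Carathéodory exchange argument.

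### What is new

The contribution is in the proofs, principally that of Theorem B. The methods described above all need a uniform global generation statement for an infinite family of sheaves. **We show that no such statement is needed.**

We represent a basis of $N^1(X)_{\mathbf R}$ by divisors supported on one hypersurface not containing $Z$. All the relevant sections are then rational functions with poles on that hypersurface, and finitely many fixed vector fields act on all of them. Global generation is replaced by the product rule in a discrete valuation ring (Lemma 1). I have not found this proof of Theorem B in the literature. It treats real classes and arbitrary discrete valuations directly, and it uses smoothness only at a general point of $Z$.

The other two proofs streamline known ideas. For Theorem A, we arrange Nakayama's perturbation so that one inequality gives both numerical invariance and continuity. For Theorem D, we derive the linear program of [7] and read off the result from the facets of one cone.

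No result of the papers above is used. We do not treat the supplementary results of [5], such as the boundedness assertion in its Proposition 2.8(i).

## 2. Conventions

We use the following basic facts [9, §§1.3, 1.4, 2.2]. Ampleness and bigness are numerical properties. The ample classes and the big classes form open convex cones in the finite-dimensional space $N^1(X)_{\mathbf R}$. The sum of a big class and an effective class is big.

Let $\eta$ be the generic point of $Z$, and let $(\mathcal O,\mathfrak m)$ be the local ring of $X$ at $\eta$. Then $v\ge0$ on $\mathcal O$ and $v\ge1$ on $\mathfrak m$. The value of $v$ on a divisor is its value on a local equation at $\eta$. For a divisor $P$, we view sections as rational functions:
$$H^0(P)=\{f\in K^*:\operatorname{div}f+P\ge0\}\cup\{0\}.$$

Abbreviate $v(\|D\|)$ to $\sigma(D)$. The minima in its definition are subadditive in $m$, so the limit is an infimum:
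$$\sigma(D)=\inf\{v(E): E\text{ an effective }\mathbf Q\text{-divisor},\ E\sim_{\mathbf Q}D\}.\tag{1}$$
We take (1) as the definition for any $D$ for which the set is nonempty. Clearly $\sigma$ is nonnegative, homogeneous and subadditive, and $\sigma(E)\le v(E)$ for effective $E$. Also $\sigma(D)=0$ if $\eta\notin\mathbf B(D)$, in particular if $D$ is ample.

We regard base loci as subsets of the scheme $X$, so that $Z\subseteq\mathbf B_-(\xi)$ means $\eta\in\mathbf B_-(\xi)$. Using only closed points gives the same condition. Indeed, adding an ample $\mathbf Q$-divisor can only shrink a stable base locus, so the union defining $\mathbf B_-(\xi)$ can be taken over a sequence with $[M_j]\to\xi$. An irreducible complex variety is not a countable union of proper closed subsets.

## 3. Proof of Theorem A

Fix a norm $|\cdot|$ on $N^1(X)_{\mathbf R}$ and a big class $\xi$. The big classes $\zeta$ with $\xi-\zeta$ ample form a nonempty open set. Taking a rational point of this set, we get an effective $\mathbf Q$-divisor $E$ with $\xi-[E]$ ample. Choose $\delta>0$ such that every class within $2\delta$ of $\xi-[E]$ is ample.

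Let $D,D'$ be $\mathbf Q$-divisors whose classes are within $\delta$ of $\xi$. Both are big. For any rational $\varepsilon>|[D'-D]|/\delta$, the $\mathbf Q$-divisor
$$A=D'-E+\frac{D'-D}{\varepsilon}$$
has class within $2\delta$ of $\xi-[E]$, so it is ample. Since
$$(1+\varepsilon)D'=D+\varepsilon E+\varepsilon A,$$
we get
$$\sigma(D')\le(1+\varepsilon)\sigma(D')\le\sigma(D)+\varepsilon\,v(E).$$
Let $\varepsilon$ decrease to $|[D'-D]|/\delta$, and then exchange $D$ and $D'$. This gives
$$|\sigma(D')-\sigma(D)|\le\frac{v(E)}{\delta}\,\big|[D'-D]\big|.\tag{2}$$

Taking $\xi=[D]=[D']$ proves numerical invariance. For arbitrary $\xi$, (2) says that $\sigma$ is Lipschitz on the rational points of a ball about $\xi$, so it has a unique continuous extension to that ball. These extensions agree on overlaps because rational points are dense. ∎

## 4. Proof of Theorem B

Call a $\mathbf C$-derivation of $K$ *regular* on an open set $U$ if it preserves the local ring at every point of $U$.

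**Lemma 1.** *Let $H$ be an effective divisor, and let $\partial$ be a $\mathbf C$-derivation of $K$ that is regular off $\operatorname{Supp}H$. There is an integer $c\ge1$ such that*
$$\partial H^0(P)\subseteq H^0(P+cH)$$
*for every divisor $P$ supported in $\operatorname{Supp}H$.*

*Proof.* If $f\in H^0(P)$, then $f$ and $\partial f$ are regular off $\operatorname{Supp}H$. It remains to consider each prime component $\Gamma$ of $H$.

Let $t$ be a uniformizer of the discrete valuation ring $R=\mathcal O_{X,\Gamma}$. This ring is a localization of a finitely generated $\mathbf C$-algebra. Choose $b\ge0$ such that $t^b\partial$ maps the generators into $R$. By the product and quotient rules, $t^b\partial R\subseteq R$.

Write $f\ne0$ as $t^au$, with $a\in\mathbf Z$ and $u\in R^*$. Then
$$\partial f=t^{a-1}(au\,\partial t+t\,\partial u),$$
so $\operatorname{ord}_\Gamma(\partial f)\ge\operatorname{ord}_\Gamma(f)-(b+1)$. Take $c\ge b+1$ for each of the finitely many $\Gamma$. ∎

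The constant $c$ does not depend on $P$, so the lemma can be iterated.

Now assume that $Z$ meets the smooth locus of $X$. Fix divisors $D_1,\dots,D_r$ whose classes form a basis of $N^1(X)_{\mathbf R}$. Subtracting from each the divisor of a local equation at $\eta$, we may assume that their supports do not contain $\eta$.

**Lemma 2.** *There is an ample divisor $G$ such that, for every integer combination $P$ of the $D_i$ and every nonzero $f\in H^0(P)$,*
$$\eta\notin\operatorname{Bs}|P+v(f)\,G|.$$

*Proof.* Take a closed point of $Z$ at which both $X$ and $Z$ are smooth. Choose local algebraic coordinates $z_1,\dots,z_n$ there such that $z_1,\dots,z_e$ generate the ideal of $Z$. Thus $\mathfrak m=(z_1,\dots,z_e)$. The derivations $\partial_i=\partial/\partial z_i$ of $K$ are regular on a Zariski neighborhood $U$ of this point.

Choose a hypersurface section $H$ of $X$ that contains $X\setminus U$ and the supports of the $D_i$, but not $\eta$. Put $G=cH$, where $c$ works in Lemma 1 for all the $\partial_i$.

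Let $P$ and $f$ be as in the statement. Then $f\in\mathcal O$. Let $k$ be the largest integer with $f\in\mathfrak m^k$. Since $v\ge1$ on $\mathfrak m$, we have $k\le v(f)$. Write
$$f=\sum_{\beta\in\mathbf N^e,\ |\beta|=k}a_\beta z^\beta,\qquad a_\beta\in\mathcal O.$$
By maximality of $k$, some $a_\alpha$ is a unit. Put $g=\partial_1^{\alpha_1}\cdots\partial_e^{\alpha_e}f$. When we expand $g$ by the product rule, each term in which a derivative falls on a coefficient $a_\beta$ lies in $\mathfrak m$. Hence
$$g\equiv\alpha!\,a_\alpha\pmod{\mathfrak m},$$
and $g$ is a unit at $\eta$.

Applying Lemma 1 $k$ times gives
$$g\in H^0(P+kG)\subseteq H^0(P+v(f)G).$$
So $\operatorname{div}g+P+v(f)G$ is an effective divisor that does not contain $\eta$. ∎

*Proof of Theorem B.* Suppose that $\eta\notin\mathbf B_-(\xi)$. Choose $\mathbf Q$-divisors $M_j$ with $[M_j]-\xi$ ample and tending to $0$. Then $\eta\notin\mathbf B(M_j)$, so $\sigma(M_j)=0$. By continuity, $\sigma(\xi)=0$.

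For the converse, we show that every big class $\xi$ satisfies
$$\eta\notin\mathbf B_-\big(\xi+\sigma(\xi)[G]\big).\tag{3}$$
When $\sigma(\xi)=0$, this is the required conclusion.

Let $M$ be a $\mathbf Q$-divisor such that $[M]-\xi-\sigma(\xi)[G]$ is ample. Since $\sigma$ is continuous and the ample cone is open, there is a big rational combination $D$ of the $D_i$ such that $M-D-\sigma(D)G$ is ample.

The support of $D$ does not contain $\eta$. So by (1), $\sigma(D)$ is the infimum of the numbers $v(f)/m$ with $0\ne f\in H^0(mD)$. Replacing $f$ by a power, we may require $mD$ to be an integer combination of the $D_i$. Choose such $m$ and $f$ for which
$$M-\Big(D+\frac{v(f)}mG\Big)$$
is still ample. Then
$$\mathbf B(M)\subseteq\mathbf B\Big(D+\frac{v(f)}mG\Big)\subseteq\operatorname{Bs}|mD+v(f)G|.$$
By Lemma 2, the last set does not contain $\eta$. This proves (3). ∎

The divisor $G$ was chosen using only $X$ and $Z$. Thus (3) is a quantitative form of Theorem B, uniform in $\xi$ and in the valuation with center $Z$.

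## 5. Proof of Theorem D

Identify $N^1(X)_{\mathbf R}$ with $\mathbf R^r$ using the divisors in the statement, and write $D_u=\sum u_iD_i$. Choose nonzero homogeneous generators $f_1,\dots,f_q$ of the algebra, with degrees $w_1,\dots,w_q\in\mathbf Z^r$. Let $C$ be the convex cone generated by the $w_j$, and put
$$a_j=v(\operatorname{div}f_j+D_{w_j})\ge0.$$

We use two elementary facts about a cone generated by finitely many rational vectors. Its rational points are nonnegative rational combinations of the generators, and each face is generated by the generators lying in it.

**The cone.** A nonzero homogeneous section is a linear combination of monomials in the $f_j$ of the same degree, and one of these monomials has valuation at most that of the section. Hence, for $u\in\mathbf Q^r$, the divisor $D_u$ is $\mathbf Q$-linearly equivalent to an effective one exactly when $u\in C$. In that case
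$$\sigma(D_u)=\inf\Big\{\sum\lambda_ja_j:\ \lambda_j\in\mathbf Q_{\ge0},\ \sum\lambda_jw_j=u\Big\}.\tag{4}$$
The closed cone $C$ contains all rational big classes and is generated by effective classes. So $C$ is the pseudoeffective cone, which is therefore rational polyhedral.

**The extension.** Let $\widehat C\subset\mathbf R^r\times\mathbf R$ be the cone generated by $(0,1)$ and the $(w_j,a_j)$. It has dimension $r+1$, projects onto $C$, and lies in the half-space $t\ge0$. Its facet inequalities that involve $t$ therefore form a nonempty finite list $t\ge\ell_i(u)$, with the $\ell_i$ linear. For rational $u\in C$, formula (4) says
$$\sigma(D_u)=\inf\{t\in\mathbf Q:(u,t)\in\widehat C\}=\max_i\ell_i(u).$$
So $\max_i\ell_i$ is the continuous extension of $\sigma$ to $C$.

The region $C_i\subseteq C$ where this maximum equals $\ell_i$ is the projection of the facet $\widehat C\cap\{t=\ell_i(u)\}$. Hence $C_i$ is an $r$-dimensional cone generated by some of the $w_j$.

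**The fan.** The finitely many hyperplanes spanned by subsets of $\{w_1,\dots,w_q\}$ cut $\mathbf R^r$ into a rational fan $\Sigma$, which does not depend on $v$. Any $r$-dimensional cone generated by some of the $w_j$ is an intersection of half-spaces bounded by these hyperplanes. It therefore contains every cone of $\Sigma$ whose relative interior it meets.

Apply this to $C$ and to the $C_i$, which cover $C$. The cones of $\Sigma$ contained in $C$ form a fan with support $C$. Each of them lies in some $C_i$, where the extension of $\sigma$ is linear. ∎

## References

1. S. Boucksom, *Divisorial Zariski decompositions on compact complex manifolds*, Ann. Sci. École Norm. Sup. 37 (2004), 45–76.
2. S. Boucksom, A. Broustet, G. Pacienza, *Uniruledness of stable base loci of adjoint linear systems with and without Mori theory*, arXiv:0902.1142.
3. S. Cacciola, L. Di Biagio, *Asymptotic base loci on singular varieties*, arXiv:1105.1253.
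4. L. Ein, R. Lazarsfeld, M. Nakamaye, *Zero-estimates, intersection theory, and a theorem of Demailly*, in Higher-Dimensional Complex Varieties (Trento, 1994), de Gruyter, 1996, 183–207.
5. L. Ein, R. Lazarsfeld, M. Mustaţă, M. Nakamaye, M. Popa, *Asymptotic invariants of base loci*, Ann. Inst. Fourier 56 (2006), 1701–1734; arXiv:math/0308116.
6. L. Ein, R. Lazarsfeld, M. Mustaţă, M. Nakamaye, M. Popa, *Restricted volumes and base loci of linear series*, Amer. J. Math. 131 (2009), 607–651; arXiv:math/0607221.
7. L. Ein, R. Lazarsfeld, M. Mustaţă, M. Nakamaye, M. Popa, *Erratum to the paper: Asymptotic invariants of base loci*, arXiv:2309.16722.
8. R. Iwane, *Non-nef loci in mixed characteristic*, arXiv:2609.02561.
9. R. Lazarsfeld, *Positivity in Algebraic Geometry I, II*, Springer, 2004.
10. T. Murayama, *The gamma construction and asymptotic invariants of line bundles over arbitrary fields*, arXiv:1809.01217.
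11. M. Mustaţă, *The non-nef locus in positive characteristic*, arXiv:1109.3825.
12. M. Nakamaye, *Base loci of linear series are numerically determined*, Trans. Amer. Math. Soc. 355 (2003), 551–566.
13. N. Nakayama, *Zariski-Decomposition and Abundance*, MSJ Memoirs 14, 2004.
14. K. Sato, *Stability of test ideals of divisors with small multiplicity*, arXiv:1602.02996.
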